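\documentclass[12pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{propos}[lem]{Proposition}
\newtheorem{coro}[lem]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}

\newcommand{\atc}{\tilde{C}_n}
\newcommand{\pos}{W^{+c+}(\atc)}
\newcommand{\blobbed}{W^c_b(\atc)}
\newcommand{\go}[1]{\xrightarrow{\,#1\,}}

\title{Type $\tilde C$ Temperley--Lieb algebra quotients\\ and pairs of lattice paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Al Harbat, Gonz\'alez and Plaza found monomial bases for the two-boundary
Temperley--Lieb algebra and the symplectic blob algebra, and counted their
elements by affine length. We give a short proof of these results in which a
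basis element is a pair of lattice paths. The proof works over any commutative
ring and for all parameters. It also evaluates the dimension of the symplectic
blob algebra.
\end{abstract}

\section{Introduction}

The Temperley--Lieb algebra \cite{TL} has an analogue for every Coxeter group.
Graham \cite{Gra} showed that this analogue has a basis indexed by the
\emph{fully commutative} elements, those whose reduced expressions all differ by
commutations; see also \cite{St}. In type $\atc$ two further quotients come from
lattice models with boundaries:
\begin{itemize}
\item the two-boundary Temperley--Lieb algebra $2BTL_n$ \cite{dGN};
\item the symplectic blob algebra $SB_n$ \cite{MGP,GMP}.
\end{itemize}
Al Harbat, Gonz\'alez and Plaza \cite{AGP} attached to them two sets of fully
commutative elements: the set $\pos$ of \emph{positive} elements and its subset
$\blobbed$ of \emph{blobbed} elements. We reprove their four main theorems. The
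definitions are recalled in the sections below, and $U_w$ denotes the monomial
of $w$.

Let $n\ge2$; the degenerate case $n=1$ is treated in Remark~\ref{rem n=1}. In
\cite{AGP} the ground ring $K$ is an algebraically closed field and the
parameters are specialized. Here $K$ is any commutative ring and the parameters
are arbitrary.

\begin{thmx}\label{A}
The monomials $U_w$ with $w\in\pos$ form a $K$-basis of $2BTL_n$.
\end{thmx}

\begin{thmx}\label{B}
The monomials $U_w$ with $w\in\blobbed$ form a $K$-basis of $SB_n$.
\end{thmx}

The \emph{affine length} $L(w)$ counts the occurrences of the last generator
$\sigma_n$ in a reduced expression of $w$. Let $a_n^s$ and $b_n^s$ be the numbers
of positive and of blobbed elements of affine length $s\ge0$, and put
$d_n^s=a_n^s-b_n^s$. Let $C_{m,j}$ denote the entries of the blobbed Catalan
triangle.

\begin{thmx}\label{C}
We have $a_n^s=C_{2n,2s}=\sum_{k=n-s}^{n+s}\binom{2n}{k}$.
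\end{thmx}

\begin{thmx}\label{D}
For $j\ge0$ put $M_j=C_{n,j}$ if $j\equiv n \pmod 2$ and
$M_j=\frac12C_{n+1,j}$ otherwise. Put $M_{-1}=0$. Then
\begin{equation}\label{eq d}
d_n^s=\sum_{k=0}^{2s-2}(M_k-M_{k-1})\,M_{2s-2-k}
=\sum_{\substack{k,l\ge0\\ k+l\le 2s-2}}
\binom{n}{\lfloor\frac{n-k}2\rfloor}\binom{n}{\lfloor\frac{n-l}2\rfloor}.
\end{equation}
Moreover $b_n^s=0$ for $s>n$, and $SB_n$ is free of rank
$p_n=\sum_{s=0}^n b_n^s$.
\end{thmx}

Formula \eqref{eq d} covers all the cases distinguished in \cite{AGP}.
Corollary~\ref{coro AGP} rewrites it in the form given there, and
Corollary~\ref{coro dim} evaluates the sum $p_n$.

The proofs in \cite{AGP} start from Graham's basis and the normal forms of
\cite{Al}. They describe four successive ideals by case analysis, and count
blobbed elements by decomposing sets of grids. We need none of this. A positive
element is a way of raising a path $\lambda$ to a path $\mu$. The algebra $2BTL_n$
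acts on paths, and $\mu$ is the leading term of $\lambda U_w$, which gives
Theorem~\ref{A}. Theorem~\ref{B} is then a triangular change of basis. An element
fails to be blobbed exactly when $\min\mu-\max\lambda\ge2$, so both enumerations
are counts of nonnegative walks. The only result we use without proof is Tits'
solution of the word problem in Coxeter groups.

Several ingredients are known, although we prove all that we use. Alternating
words and their encoding by walks are due to Biagioli, Jouhet and Nadeau
\cite{BJN}, and our proof of Theorem~\ref{C} is a version of their encoding. The
closest work is Green's paper \cite{Gre} on the nil Temperley--Lieb algebra of
type $\atc$, where the positive elements appear as minuscule elements.
Lemma~\ref{lem reduce} is essentially \cite[Proposition 3.3]{Gre}; see also
\cite{GMP}. Lemma~\ref{lem paths} is a path form of his faithful action on
particle configurations \cite[Theorems 2.4 and 4.13]{Gre}. Green also remarks that
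his algebra is a graded version of the boundary algebras. The module of
Lemma~\ref{lem module} is a renormalization of the spin chain
\cite[Proposition 2.21]{dGN}, with the twist parameter replaced by vertical
translation of paths. Our proof of Theorem~\ref{A} joins these two actions, in the
spirit of faithfulness proofs for tensor space such as \cite{Ma}. For diagram
bases see \cite{dGN,MGP,GMP}, and for a graded cellular basis of $SB_n$ see
\cite{BDDMP}.

Section~\ref{sec alg} fixes the presentations. Sections~\ref{sec pos} and
\ref{sec blob} contain the proofs of Theorems~\ref{A} and \ref{B}.
Section~\ref{sec cat} interprets the blobbed Catalan triangle by walks, and
Sections~\ref{sec enum pos} and \ref{sec enum blob} deduce Theorems~\ref{C} and
\ref{D}.

\section{Definition of algebras}\label{sec alg}

We work with words in the letters $0,1,\dots,n$. Letters $i$ and $j$ are
\emph{neighbours} if $|i-j|=1$, and $i$ is \emph{interior} if $0<i<n$. A
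\emph{factor} of a word is a block of consecutive letters. Two words are
\emph{equivalent} if they differ by a sequence of exchanges $ij\leftrightarrow ji$
with $|i-j|>1$.

Fix $\delta,\delta_L,\delta_R,\kappa_L,\kappa_R,\kappa\in K$. Put
$(\delta_0,\kappa_0)=(\delta_L,\kappa_L)$ and
$(\delta_n,\kappa_n)=(\delta_R,\kappa_R)$, and put
$(\delta_i,\kappa_i)=(\delta,1)$ for interior $i$.

\begin{defi}\label{def 2btl}
The algebra $2BTL_n$ is the unital $K$-algebra generated by $U_0,\dots,U_n$ with
relations
\begin{align}
U_i^2&=\delta_iU_i, \label{R1}\\
U_iU_j&=U_jU_i &&\text{if } |i-j|>1, \label{R2}\\
U_iU_jU_i&=\kappa_jU_i &&\text{if $i$ is interior and } |i-j|=1. \label{R3}
\end{align}
For a word $w=i_1\cdots i_r$ we write $U_w=U_{i_1}\cdots U_{i_r}$. This depends
only on the equivalence class of $w$.
\end{defi}

The relations of length four listed in \cite{AGP} follow from \eqref{R3}.

Let $I=135\cdots$ and $J=024\cdots$ be the increasing words formed by all odd and
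by all even letters. Throughout, $(F,G)$ stands for either $(I,J)$ or $(J,I)$.

\begin{defi}
The algebra $SB_n$ is the quotient of $2BTL_n$ by the two relations
$U_{FGF}=\kappa U_F$.
\end{defi}

The algebras $2BTL_n(q,Q)$ and $SB_n(q,Q,\kappa)$ of \cite{AGP} are the case
\begin{equation}\label{eq special}
\delta=\frac{1+q}{\sqrt q},\qquad
\delta_L=\delta_R=\frac{1+Q}{\sqrt Q},\qquad
\kappa_L=\kappa_R=\frac{q+Q}{\sqrt{qQ}}.
\end{equation}

The Coxeter group $W(\atc)$ has generators $\sigma_0,\dots,\sigma_n$, and we read
words as expressions in them. For $i\ne j$, the order of $\sigma_i\sigma_j$ is $4$
if $\{i,j\}$ is $\{0,1\}$ or $\{n-1,n\}$, it is $3$ for the other pairs of
neighbours, and it is $2$ otherwise. Tits' theorem \cite[Theorem 3.3.1]{BB} says
that a word is reduced if and only if no sequence of braid moves (commutations
included) produces a factor $ii$, and that any two reduced expressions of an
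element are joined by braid moves.

\section{Positive fully commutative elements and the two-boundary
Temperley--Lieb algebra}\label{sec pos}

An element $w$ \emph{avoids} an element $u$ if no reduced expression of $u$ is a
factor of a reduced expression of $w$.

\begin{defi}
A fully commutative element is \emph{positive} if it avoids
$\sigma_1\sigma_0\sigma_1$ and $\sigma_{n-1}\sigma_n\sigma_{n-1}$.
\end{defi}

For a word $w$ and $0\le i<n$, let $w|_i$ be the word obtained by erasing all
letters other than $i$ and $i+1$. We call $w$ \emph{alternating} if no $w|_i$ has
two equal consecutive letters. Equivalent words have the same subwords $w|_i$.

\begin{lem}\label{lem reduce}
A word $w$ that is not alternating has a factor $ivi$ of one of two kinds:
\begin{itemize}
\item[(a)] no letter of $v$ is $i$ or a neighbour of $i$;
\item[(b)] $i$ is interior, $v$ does not contain $i$, and exactly one letter $j$
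of $v$ is a neighbour of $i$.
\end{itemize}
Hence $U_w$ is a scalar multiple of $U_{w'}$, where $w'$ is obtained by deleting
the first $i$ of this factor and, in case {\rm(b)}, the letter $j$.
\end{lem}

\begin{proof}
By hypothesis $w$ has a factor $ivi$ in which $v$ omits both $i$ and some
neighbour of $i$. Take a shortest such factor, over all letters $i$. If $i$ has a
second neighbour $j$, then $j$ occurs at most once in $v$. Indeed, two successive
occurrences of $j$ would have no $i$ between them, and so would bound a shorter
factor of the same type. Thus (a) or (b) holds. The remaining letters of $v$
commute with $i$, so the last claim follows from \eqref{R1}--\eqref{R3}.
\end{proof}

\begin{propos}\label{prop alt}
The reduced expressions of positive elements are exactly the alternating words.
\end{propos}

\begin{proof}
Call a factor \emph{bad} if it is $ii$, or if it is $iji$ with $i$ interior and $j$
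a neighbour of $i$. An alternating word has no bad factor, since every neighbour
of $i$ occurs between two occurrences of $i$. By Lemma~\ref{lem reduce}, every
other word is equivalent to a word with a bad factor.

The bad factors $iji$ are the braid words of length three together with the
expressions $\sigma_1\sigma_0\sigma_1$ and $\sigma_{n-1}\sigma_n\sigma_{n-1}$, and
every braid word of length four contains one of these last two. So a word that is
not alternating is not a reduced expression of a positive element. On the other
hand, only commutations can ever be applied to an alternating word. By Tits'
theorem it is reduced and represents a fully commutative element, which is
positive.
\end{proof}

From now on we identify positive elements with equivalence classes of alternating
words.

\begin{defi}
A \emph{path} is a sequence of integers $\lambda=(\lambda_0,\dots,\lambda_n)$ with
$\lambda_0$ even and all \emph{steps} $\lambda_{i+1}-\lambda_i$ equal to $\pm1$.
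Thus $\lambda_i\equiv i\pmod 2$. We write $\lambda\le\mu$ if $\lambda_i\le\mu_i$
for all $i$, and we put $|\lambda|=\sum_i\lambda_i$.

A letter $i$ is a \emph{valley} of $\lambda$ if $\lambda_j>\lambda_i$ for every
neighbour $j$ of $i$, and a \emph{peak} if $\lambda_j<\lambda_i$ for every
neighbour $j$. To \emph{raise} $i$ is to add $2$ to $\lambda_i$; the result is a
path exactly when $i$ is a valley. A word $w$ \emph{applies} to $\lambda$ if raising
its letters from left to right gives a path at every stage. If the last path is
$\mu$, we write $\lambda\go{w}\mu$. In that case $i$ occurs
$(\mu_i-\lambda_i)/2$ times in $w$.
\end{defi}

For instance, if $n=2$ then $IJI=1021$ applies to $(0,-1,0)$:
\[
(0,-1,0)\go{1}(0,1,0)\go{0}(2,1,0)\go{2}(2,1,2)\go{1}(2,3,2).
\]

\begin{lem}\label{lem paths}
\begin{itemize}
\item[(a)] A word $w$ applies to $\lambda$ if and only if $w$ is alternating and
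each nonempty $w|_i$ begins with that one of $i,i+1$ at which $\lambda$ is lower.
In particular, every alternating word applies to some path.
\item[(b)] If $\lambda\le\mu$, then the words $w$ with $\lambda\go{w}\mu$ form
exactly one equivalence class.
\end{itemize}
\end{lem}

\begin{proof}
(a) The step from $i$ to $i+1$ is affected only by the letters of $w|_i$. It
remains equal to $\pm1$ exactly when its lower end is raised, after which the other
end is the lower one.

(b) By (a), these words form a union of classes. We use induction on
$|\mu|-|\lambda|$, the case $\lambda=\mu$ being clear. Among the letters $i$ with
$\lambda_i<\mu_i$, choose one with $\lambda_i$ least. If a neighbour $j$ had
$\lambda_j=\lambda_i-1$, then $\mu_j\ge\mu_i-1>\lambda_j$, contrary to this choice.
So $i$ is a valley, and raising it gives a path $\lambda'\le\mu$. Any word with
$\lambda\go{w}\mu$ contains $i$, and by (a) no neighbour of $i$ precedes the first
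$i$. Hence the words in question are those equivalent to some $iw'$ with
$\lambda'\go{w'}\mu$. By induction the words $w'$ form exactly one class.
\end{proof}

We now deform the raising operators into an action of $2BTL_n$. Suppose that there
are $t\in K^\times$ and $\alpha_i,\beta_i\in K$ $(0\le i\le n)$ such that
\begin{equation}\label{eq weights}
\begin{gathered}
\alpha_i+\beta_i=\delta_i\ \text{ for all } i,\qquad
(\alpha_i,\beta_i)=(t,t^{-1})\ \text{ for interior } i,\\
t^{-1}\alpha_j+t\beta_j=\kappa_j\ \text{ for } j=0,n.
\end{gathered}
\end{equation}
For the parameters \eqref{eq special} one takes $t=\sqrt q$,
$\alpha_0=\alpha_n=\sqrt Q$ and $\beta_0=\beta_n=1/\sqrt Q$.

Let $V$ be the free $K$-module on the set of all paths. If $i$ is a valley of
$\lambda$ and raising it gives $\lambda^+$, we set
\begin{equation}\label{eq action}
\lambda U_i=\lambda^++\alpha_i\lambda,\qquad
\lambda^+U_i=\beta_i(\lambda^++\alpha_i\lambda).
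\end{equation}
This defines $U_i$ on the paths that have $i$ as a valley or a peak. We let $U_i$
send all other paths to $0$.

\begin{lem}\label{lem module}
These rules make $V$ a right $2BTL_n$-module.
\end{lem}

\begin{proof}
The operator $U_i$ changes only the entry at $i$, and depends only on the entries
at $i$ and its neighbours. This gives \eqref{R2}. The image of $U_i$ is spanned by
the vectors $\xi=\lambda^++\alpha_i\lambda$, and
$\xi U_i=(\beta_i+\alpha_i)\xi$. This gives \eqref{R1}.

For \eqref{R3}, let $i$ be interior, so that $\xi=\lambda^++t\lambda$. We must show
that $\xi U_jU_i=\kappa_j\xi$. If the entry at $j$ of $\lambda$ or $\lambda^+$ is
changed, the two neighbours of $i$ get different heights, and $U_i$ kills the
resulting path. So only the diagonal coefficients of $U_j$ matter. These are
$\alpha_j$ at a valley, $\beta_j$ at a peak, and $0$ otherwise. Now $j$ is lower
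than $i$ in $\lambda^+$ and higher than $i$ in $\lambda$. Therefore
\[
\xi U_jU_i=(\varepsilon\alpha_j\lambda^++\varepsilon' t\beta_j\lambda)U_i
=(\varepsilon\,t^{-1}\alpha_j+\varepsilon'\,t\beta_j)\,\xi ,
\]
where $\varepsilon=1$ if $j$ is a valley of $\lambda^+$, $\varepsilon'=1$ if $j$ is
a peak of $\lambda$, and each is $0$ otherwise. If $j$ is $0$ or $n$, then
$\varepsilon=\varepsilon'=1$ and the scalar is $\kappa_j$. If $j$ is interior, then
exactly one of $\varepsilon,\varepsilon'$ is $1$, according to whether the other
neighbour of $j$ is higher or lower than $j$. The scalar is then $1=\kappa_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
The monomials of alternating words span $2BTL_n$, by Lemma~\ref{lem reduce} and
induction on length.

To prove independence, assume first that \eqref{eq weights} has a solution.
Suppose that $\sum_w c_wU_w=0$ is a nontrivial relation indexed by positive
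elements. Let $u$ have the greatest length $r$ among the elements with $c_u\ne0$.
By Lemma~\ref{lem paths}(a) there are paths with $\lambda\go{u}\mu$, and then
$|\mu|=|\lambda|+2r$. In \eqref{eq action}, the only term that increases
$|\cdot|$ is the raising of a valley. It adds $2$ and has coefficient $1$. So if
$w$ has length at most $r$, the coefficient of $\mu$ in $\lambda U_w$ is $1$ when
$\lambda\go{w}\mu$, and $0$ otherwise. By Lemma~\ref{lem paths}(b), the first case
occurs only for $w=u$. Applying the relation to $\lambda$ gives $c_u=0$, a
contradiction. This proves the theorem in the setting of \cite{AGP}.

In general, let $R=\mathbb Z[\delta,\delta_L,\delta_R,\kappa_L,\kappa_R]$ be a
polynomial ring. Embed it in the field
$\mathbb Q(t,\delta_L,\delta_R,\kappa_L,\kappa_R)$ by $\delta\mapsto t+t^{-1}$.
Over this field \eqref{eq weights} has a solution, because the two linear
equations for $\alpha_j,\beta_j$ $(j=0,n)$ have determinant $t-t^{-1}\neq0$. So the
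monomials are independent over the field, and hence form a basis of the algebra
defined over $R$. The algebra over $K$ is obtained from that one by applying
$K\otimes_R-$, which preserves bases.
\end{proof}

\section{Blobbed fully commutative elements and the symplectic blob
algebra}\label{sec blob}

\begin{defi}
A positive element is \emph{blobbed} if it avoids $IJI$ and $JIJ$. Since these two
words are alternating, this means that its class contains no word $xFGFy$.
\end{defi}

\begin{lem}\label{lem F}
Let $x$ and $y$ be words.
\begin{itemize}
\item[(a)] The following are equivalent: $xFGFy$ is alternating; $xFy$ is
alternating; both $xF$ and $Fy$ are alternating.
\item[(b)] In that case the class $w^-$ of $xFy$ depends only on the class $w$ of
$xFGFy$, and not on the choice of $x$, $F$ and $y$.
\item[(c)] If $xF$ is not alternating, then $U_{xF}$ is a scalar multiple of some
$U_{x'F}$ with $x'$ shorter than $x$. The symmetric statement holds for $Fy$.
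\end{itemize}
\end{lem}

\begin{proof}
For each $i$ we have $F|_i=e$ and $(FGF)|_i=efe$, where $\{e,f\}=\{i,i+1\}$. This
gives (a).

It also shows that $(xFy)|_i$ and $(xFGFy)|_i$ begin with the same letter. Fix
paths with $\lambda\go{w}\mu$. By Lemma~\ref{lem paths}(a), the word $xFy$ applies
to $\lambda$. It contains each letter once less than $w$ does, so it leads to the
path $(\mu_0-2,\dots,\mu_n-2)$. Now (b) follows from Lemma~\ref{lem paths}(b).

For (c), apply Lemma~\ref{lem reduce} to $xF$. Each deleted letter has an equal or
neighbouring letter somewhere to its right, so it does not lie in the final factor
$F$. The statement for $Fy$ follows because the relations, and the class of $F$,
are invariant under reversal of words.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
The kernel of $2BTL_n\to SB_n$ is spanned by the elements
\[
U_{xFGFy}-\kappa U_{xFy}=U_{xF}\,(U_{GF}-\kappa)\,U_y=U_x\,(U_{FG}-\kappa)\,U_{Fy}.
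\]
By Lemma~\ref{lem F}(c) and induction on the length of $xy$, it is spanned by those
for which $xF$ and $Fy$ are alternating. By parts (a) and (b), these are exactly
the elements
\begin{equation}\label{eq kernel}
U_w-\kappa U_{w^-},\qquad w\in\pos\setminus\blobbed .
\end{equation}
Here $w^-$ is positive and shorter than $w$. So the elements \eqref{eq kernel},
together with the $U_w$ for blobbed $w$, arise from the basis of Theorem~\ref{A} by
a unitriangular change. They therefore form a basis of $2BTL_n$. The first family
spans the kernel, so the second maps to a basis of $SB_n$.
\end{proof}

\section{Catalan combinatorics}\label{sec cat}

We need only the following entries of the blobbed Catalan triangle of \cite{AGP}.

\begin{defi}
The numbers $C_{m,j}$, for $m\ge0$, $j\ge-1$ and $j\equiv m\pmod2$, are determined
by $C_{0,j}=1$, by $C_{m,-1}=0$, and by $C_{m,j}=C_{m-1,j-1}+C_{m-1,j+1}$ for
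$m\ge1$ and $j\ge0$.
\end{defi}

A \emph{walk} is a finite sequence of integers with steps $\pm1$. Let $M_{m,j}$ be
the number of walks with $m$ steps that start anywhere, stay nonnegative and end at
$j$. Part (b) of the next lemma is the classical law of the maximum of a simple
random walk \cite[Chapter III]{Fe}.

\begin{lem}\label{lem walks}
Let $m,j\ge0$.
\begin{itemize}
\item[(a)] We have $M_{m,j}=C_{m,j}$ if $j\equiv m\pmod 2$, and
$M_{m,j}=\frac12C_{m+1,j}$ otherwise.
\item[(b)] The number $M_{m,j}$ counts the sequences of $m$ signs $\pm1$ whose sum
lies in $[-j,j+1]$. In particular,
$M_{m,j}-M_{m,j-1}=\binom{m}{\lfloor (m-j)/2\rfloor}$.
\end{itemize}
\end{lem}

\begin{proof}
We have $M_{0,j}=1$ and $M_{m,-1}=0$. Removing the last step gives
$M_{m,j}=M_{m-1,j-1}+M_{m-1,j+1}$ for $m\ge1$. This proves the first case of (a).
If $j\not\equiv m$, every walk counted by $M_{m,j}$ starts at an odd height, so a
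step can be added at its beginning in two ways. Hence
$2M_{m,j}=M_{m+1,j}=C_{m+1,j}$.

For (b), let $N_m[a,b]$ count the sequences of $m$ signs with sum in $[a,b]$. Then
\begin{align*}
N_m[-j,j+1]&=N_{m-1}[-j-1,j]+N_{m-1}[-j+1,j+2]\\
&=N_{m-1}[-j+1,j]+N_{m-1}[-j-1,j+2].
\end{align*}
So the numbers $N_m[-j,j+1]$ satisfy the same recursion as $M_{m,j}$. They also
equal $1$ for $m=0$, $j\ge0$, and $0$ for $j=-1$. Finally, the difference in (b)
counts the sequences with sum $-j$ or $j+1$, and only one of these two values has
the parity of $m$.
\end{proof}

\section{Enumeration of positive fully commutative elements}\label{sec enum pos}

In the last two sections, pairs of paths $(\lambda,\mu)$ are taken up to adding the
same even integer to all entries of both. A pair with $\mu_n-\lambda_n=2s$ is then
specified by two arbitrary sequences of $n$ steps. A \emph{shared step} is an index
$i$ with $\lambda_i=\mu_i$ and $\lambda_{i+1}=\mu_{i+1}$. We call the pair
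\emph{normal} if $\lambda\le\mu$ and every shared step goes up.

\begin{propos}\label{prop pairs}
The relation $\lambda\go{w}\mu$ is a bijection between positive elements $w$ and
normal pairs $(\lambda,\mu)$. Under it, $\mu_n-\lambda_n=2L(w)$.
\end{propos}

\begin{proof}
A normal pair determines $w$ by Lemma~\ref{lem paths}(b). Conversely, by
Lemma~\ref{lem paths}(a), the element $w$ prescribes the steps of $\lambda$ for
which $w|_i$ is nonempty and leaves the others free. The free steps are exactly the
shared ones, so exactly one choice gives a normal pair.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
To a pair of paths with $\mu_n-\lambda_n=2s$ attach the walk
\[
\mu_0-\lambda_0,\quad \mu_1-\lambda_0,\quad \mu_1-\lambda_1,\quad
\mu_2-\lambda_1,\quad\dots,\quad \mu_n-\lambda_n .
\]
Its steps are alternately those of $\mu$ and of $-\lambda$, so we obtain every walk
with $2n$ steps ending at $2s$ exactly once. The terms $\mu_i-\lambda_i$ are all
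nonnegative if and only if $\lambda\le\mu$. In that case a term
$\mu_{i+1}-\lambda_i$ is negative only as the middle of a triple $0,-1,0$, and such
a triple is the same thing as a shared step going down. So normal pairs correspond
to nonnegative walks, and $a_n^s=M_{2n,2s}$. Lemma~\ref{lem walks} gives both
formulas.
\end{proof}

\section{Enumeration of blobbed fully commutative elements}\label{sec enum blob}

\begin{lem}\label{lem gap}
Let $\lambda\go{w}\mu$. Then $w$ fails to be blobbed if and only if
$\min\mu-\max\lambda\ge2$.
\end{lem}

\begin{proof}
For $h\in\mathbb Z$, let $\zeta^h$ be the unique path with entries in $\{h,h+1\}$.
Its valleys are the letters congruent to $h$ modulo $2$, and raising all of them
gives $\zeta^{h+1}$. Thus $\zeta^h\go{FGF}\zeta^{h+3}$, where $F=J$ for even $h$ and
$F=I$ for odd $h$. The word $FGF$ applies to no other paths, since by
Lemma~\ref{lem paths}(a) it prescribes every step.

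By Lemma~\ref{lem paths}(b), it follows that $w$ is equivalent to some $xFGFy$ if
and only if $\lambda\le\zeta^h$ and $\zeta^{h+3}\le\mu$ for some $h$. All paths
have entries of the same parity at a given letter. So these two inequalities say
that $\max\lambda\le h+1$ and $\min\mu\ge h+3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}]
Consider a pair of paths with $\mu_n-\lambda_n=2s$, and put
\[
k=\max\lambda-\lambda_n,\qquad l=\mu_n-\min\mu .
\]
Then $k$ depends only on the steps of $\lambda$, $l$ depends only on the steps of
$\mu$, and $\min\mu-\max\lambda=2s-k-l$. A pair with $\min\mu-\max\lambda\ge2$ is
automatically normal. By Proposition~\ref{prop pairs} and Lemma~\ref{lem gap},
$d_n^s$ is therefore the number of pairs of step sequences with $k+l\le2s-2$.

A step sequence has $l\le j$ exactly when the walk with these steps that ends at
$j$ is nonnegative. So there are $M_{n,j}$ such sequences, and $M_{n,j}=M_j$ by
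Lemma~\ref{lem walks}(a). By reflection, the same number of sequences have
$k\le j$. This gives the first expression in \eqref{eq d}, and
Lemma~\ref{lem walks}(b) gives the second.

Since $k,l\le n$, the inequality $k+l\le 2s-2$ always holds when $s>n$, and so
$b_n^s=0$. The statement about the rank now follows from Theorem~\ref{B}.
\end{proof}

The formulas of \cite[Section 7]{AGP} are obtained by separating parities.

\begin{coro}\label{coro AGP}
We have $d_n^0=0$. For $s\ge1$ and even $n$,
\[
d_n^s=\sum_{k=0}^{s-1}C_{n,2k}C_{n,2(s-1-k)}
+\sum_{k=0}^{s-2}C_{n+1,2(s-k)-3}\Bigl(\tfrac14C_{n+1,2k+1}-C_{n,2k}\Bigr).
\]
For $s\ge1$ and odd $n$,
\[
d_n^s=\frac14\sum_{k=0}^{s-1}C_{n+1,2k}C_{n+1,2(s-1-k)}
+\sum_{k=0}^{s-2}C_{n,2(s-k)-3}\bigl(C_{n,2k+1}-C_{n+1,2k}\bigr).
\]
\end{coro}

\begin{proof}
By \eqref{eq d},
\begin{align*}
d_n^s&=\sum_{k+l=2s-2}M_kM_l-\sum_{k+l=2s-3}M_kM_l\\
&=\sum_{k=0}^{s-1}M_{2k}M_{2(s-1-k)}
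+\sum_{k=0}^{s-2}M_{2(s-k)-3}\,(M_{2k+1}-2M_{2k}).
\end{align*}
Now substitute the values of the $M_j$.
\end{proof}

The next result is not needed for Theorems~\ref{A}--\ref{D} and is not in
\cite{AGP}.

\begin{coro}\label{coro dim}
Let $P=2^{n-1}$ for odd $n$, and $P=2^{n-1}-\frac12\binom{n}{n/2}$ for even $n$.
The rank of $SB_n$ is
\[
p_n=4^n+2^{n+1}\Bigl\lceil\frac n2\Bigr\rceil\binom{n}{\lceil n/2\rceil}
-P^2-n\binom{2n}{n}.
\]
\end{coro}

\begin{proof}
The identity $(2r-m)\binom mr=m\binom{m-1}{r-1}-m\binom{m-1}{r}$ telescopes to give
\[
T_m:=\sum_r|2r-m|\binom mr=2\Bigl\lceil\frac m2\Bigr\rceil\binom{m}{\lceil m/2\rceil}.
\]
Write $p_n=\sum_{s\ge0}(4^n-d_n^s)-\sum_{s\ge0}(4^n-a_n^s)$. By Theorem~\ref{C},
the second sum is $\sum_r|r-n|\binom{2n}{r}=T_{2n}/2=n\binom{2n}n$.

In the first sum, a pair of step sequences is counted once for each $s\geq 0$ with
$k+l>2s-2$, that is, $1+\lceil(k+l)/2\rceil$ times. Let $S$ be the sum of a sequence
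of $n$ signs, so that $S>0$ for exactly $P$ sequences. By
Lemma~\ref{lem walks}(b), both $k$ and $l$ are distributed like the statistic equal
to $|S|-1$ for $S>0$ and to $|S|$ otherwise. The values of this statistic add up to
$T_n-P$. Since $S\equiv n\pmod 2$, exactly $P$ of them have the parity of $n-1$, so
$k+l$ is odd for $2P(2^n-P)$ pairs. The first sum is therefore
\[
4^n+2^n(T_n-P)+P(2^n-P)=4^n+2^nT_n-P^2. \qedhere
\]
\end{proof}

For $n=2,\dots,9$ this gives $19$, $84$, $335$, $1428$, $5748$, $24104$, $97287$,
$404148$, in agreement with the values listed in \cite{AGP}.

\begin{rem}\label{rem n=1}
For $n=1$, let $W(\tilde C_1)$ be the infinite dihedral group, call all its elements
positive, and keep Definition~\ref{def 2btl}, in which \eqref{R3} is now vacuous.
Then Proposition~\ref{prop alt} is immediate, and all the other statements and
proofs hold unchanged. The resulting numbers are those in the tables of
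\cite{AGP}.

The text of \cite{AGP} instead takes the group of type $B_2$, and imposes
$U_1U_0U_1=\kappa_LU_1$ and $U_0U_1U_0=\kappa_RU_0$, with $\kappa_L=\kappa_R$. That
algebra is our $SB_1$ with $\kappa=\kappa_L$, so it has the basis
$1,U_0,U_1,U_0U_1,U_1U_0$. Hence under that convention Theorem~\ref{A} still holds
for $n=1$, and so does Theorem~\ref{B} when $\kappa=\kappa_L$. When
$\kappa\ne\kappa_L$ the symplectic quotient collapses to the field $K$. Also, there
are then only five positive elements, so the formulas for $a_1^s$ and $d_1^s$
require the dihedral convention.
\end{rem}

\end{document}
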